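\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Lk}{\mathcal L_k}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathcal T}
\newcommand{\ii}{\mathbf i}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{\normalsize\bf Multiplicity of sign-changing entire solutions\\ to the critical equation with $p$-Laplacian in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Entire solutions of equations with critical growth describe the loss of compactness in a large class of variational problems. We are concerned with the number of solutions to the model problem
\begin{equation}\label{main}
 -\Delta_p u=|u|^{p^*-2}u\quad\mbox{in}\quad\R^n;\qquad u\in D^{1,p}(\R^n),
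\end{equation}
where $1<p<n$ and $p^*=\frac{np}{n-p}$. Solutions which differ by a Euclidean motion, a dilation or a change of sign are called equivalent.

All positive solutions are equivalent \cite{DMMS,Ve,Sc}. For $p=2$, infinitely many sign-changing solutions were found in \cite{Ding} with the help of conformal invariance. Another infinite family, a positive hump surrounded by a ring of negative ones, was obtained in \cite{dP} by a Lyapunov--Schmidt reduction which uses the Kelvin transform. For $p\ne2$ the problem has no such invariance. In this case $[n/4]$ sign-changing solutions were constructed in \cite{CL}, and infinitely many in \cite{CV}. Both papers require $n\geqslant4$. They minimize the Sobolev quotient over functions with a sign-changing symmetry under a group whose nontrivial orbits are all infinite, and there is no suitable group in $\R^3$.

We prove that for $n=3$ and every $p\in(1,3)$ problem \eqref{main} has infinitely many nonequivalent sign-changing solutions, and that their energies are unbounded (Theorem \ref{final}). Thus the multiplicity theorem of \cite{Ding} holds for all $n\geqslant3$ and all $p\in(1,n)$.

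The starting point is the idea of Kolonitskii \cite{Ko}, which goes back to Byeon \cite{By}. One takes a sequence of groups $\mathcal G_k$ and works near an orbit which is minimal only locally. An integral constraint keeps the mass away from the globally minimal orbits, and this constraint is then shown to be inactive. Our locally minimal orbit is a ring of $k$ points, which carries the negative part of the function as in \cite{dP}. The solutions are saddle points rather than local minimizers, so both main arguments of \cite{Ko} have to be carried out for families of functions. For $p\leqslant2$ we use a parametric form of the concavity argument which excludes multiple humps. For $p>2$ a circle has positive capacity, and the ring is no longer a small perturbation of the positive part. Here we use an inactive constraint together with the topological induction of Bahri and Coron \cite{BC}.

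The topological part of the proof also applies to the critical Lane--Emden system
\begin{equation}\label{system}
 -\Delta u=|v|^{q_1-2}v,\qquad-\Delta v=|u|^{q_2-2}u\quad\mbox{in}\quad\R^3;\qquad \frac1{q_1}+\frac1{q_2}=\frac13 .
\end{equation}
Sign-changing solutions of such systems were found in \cite{CS} for $n\geqslant4$; see also \cite{GKPY} for a perturbative construction. We show that \eqref{system} has a sign-changing solution at every point of the critical hyperbola (Theorem \ref{LE}). No multiplicity is claimed for the system.

\medskip

Section 1 collects known facts and a topological lemma. In Sections 2 and 3 we prove the local minimality of the ring and build test families. Section 4 treats $p\leqslant2$, Sections 5 and 6 treat $p>2$, and Section 7 deals with the system.

The following notation is used in Sections 1--6. We put $n=3$, $q=p^*$, $p'=\frac p{p-1}$, $\beta=\frac{3-p}p=\frac3q$ and $\alpha=\frac{3-p}{p-1}$. Further, $D=D^{1,p}(\R^3)$, $u_\pm=\max\{\pm u,0\}$, $W_{\xi,\mu}(x)=\mu^{-\beta}W(\frac{x-\xi}\mu)$, and $r=r(x)$ is the distance to the $x_3$-axis.

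$U$ is a positive radial solution of \eqref{main}, and the functions $U_{\xi,\mu}$ are called {\bf bubbles}. Recall that $U\asymp|x|^{-\alpha}$ and $|\nabla U|\asymp|x|^{-\alpha-1}$ at infinity. We multiply the Lebesgue measure by a constant so that $\int|\nabla U|^p=\int U^q=1$. Then the sharp Sobolev inequality reads $\|u\|_q\leqslant\|\nabla u\|_p$. Put
$$
 I[u]=\frac3p\int|\nabla u|^p-\frac3q\int|u|^q,\qquad J[u]=\max_{t>0}I[tu]=\Big(\frac{\|\nabla u\|_p}{\|u\|_q}\Big)^3 .
$$
The energy $I[u]=\|\nabla u\|_p^p$ of a nontrivial solution equals $1$ if $\pm u$ is a bubble. Otherwise $u$ changes sign, and testing with $u_\pm$ gives $I[u]\geqslant2$.

For a set $Y$ we write $Y^c=\{u\in Y: I[u]\leqslant c\}$. ``PS'' stands for ``Palais--Smale''. Homology has rational coefficients.

\section{Auxiliary lemmas and definitions}

A {\bf frame} is a sequence $(x_i,\mu_i)$ in $\R^3\times(0,\infty)$. The sequence $u_i$ viewed in this frame is $\mu_i^\beta u_i(x_i+\mu_i\,\cdot)$. Two frames are {\bf orthogonal} if $\frac{\mu_i}{\mu_i'}+\frac{\mu_i'}{\mu_i}+\frac{|x_i-x_i'|}{\mu_i}\to\infty$. We quote four known results.

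\begin{proposition}\label{profiles}
(\cite{So,Ja}) Let $u_i$ be bounded in $D$. Along a subsequence, there are at most countably many pairwise orthogonal frames $(x_i^j,\mu_i^j)$ in which $u_i$ has nonzero weak limits $W^j$, called {\bf profiles}, such that
$$\lim_{N\to\infty}\limsup_{i\to\infty}\Big\|u_i-\sum_{j\leqslant N}W^j_{x_i^j,\mu_i^j}\Big\|_q=0.$$
In particular, $\int|u_i|^q\to\sum_j\int|W^j|^q$. The same holds for the critical embedding of $D^{2,s}(\R^3)$, $1<s<\frac32$.
\end{proposition}

\begin{proposition}\label{stability}
(\cite{CFMP}) There are $c,\nu>0$ such that for all nonzero $u\in D$
$$J[u]-1\geqslant c\,\inf_{t,\xi,\mu}\big(\|u-tU_{\xi,\mu}\|_q/\|u\|_q\big)^\nu .$$
\end{proposition}

\begin{proposition}\label{hardy}
(\cite{BT}) Let $2<p<3$ and $G_j[u]=\int|u|^{q-j}r^{-j\beta}$, $j=1,2,3$. Then $G_j[u]\leqslant C\|\nabla u\|_p^{q-j}$.
\end{proposition}

\begin{proposition}\label{riesz}
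(\cite{KM}) If $p\geqslant2$, $u\in D$ and $-\Delta_pu=f\in L_{1,loc}$, then almost everywhere
$|\nabla u(x)|^{p-1}\leqslant C\int|f(y)|\,|x-y|^{-2}dy$.
\end{proposition}

The next lemma is a form of the induction step of \cite{BC}. In it, $I$ is any $C^1$ functional on a Banach space $X$, and $c_0\leqslant c_1<c<c_2$. A set $Y\subset X$ is called {\bf admissible} if it carries a continuous semiflow $\eta_t$ of speed at most $1$ with the following property: $I$ does not increase along trajectories, and for some $\gamma>0$ it decreases at a rate at least $\frac12\min\{\gamma,\|I'\|\}$ while $I\in[c_1,c_2]$.

Let $\Pi'$ be a compact convex body of dimension $d\geqslant0$, and let $\Pi=\Pi'\times\{y\in\mathbb C:|y|\leqslant R\}$. We identify $\Pi'$ with $\Pi'\times\{0\}$.

\begin{lemma}\label{cap}
Let $Y$ be admissible, and let $\mathcal O'\subset\mathcal O$ be open sets with ${\rm dist}(\mathcal O',X\setminus\mathcal O)>0$. Assume that every PS sequence in $Y$ with level in $[c_1,c_2]$ has level $c$ and eventually lies in $\mathcal O'$. Let $\Theta:\mathcal O\to S^1$ be continuous, and let $N\ne0$ be an integer.

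Let $\Phi:(\Pi;\Pi',\partial\Pi)\to(Y^{c_2};Y^{c_1},Y^{c_0})$. Assume that for every $\varepsilon>0$ it is homotopic, in the class of such maps, to a map $\Phi^\varepsilon$ into $Y^{c+\varepsilon}$ such that on $(\Phi^\varepsilon)^{-1}(\mathcal O)$ we have $y\neq0$ and $\Theta\circ\Phi^\varepsilon$ is homotopic to $(y/|y|)^N$.

If $[\Phi|_{\Pi'}]\ne0$ in $H_d(Y^{c_1},Y^{c_0})$, then $[\Phi]\ne0$ in $H_{d+2}(Y^{c_2},Y^{c_1})$.
\end{lemma}

\begin{proof}
Fix $0<\delta<{\rm dist}(\mathcal O',X\setminus\mathcal O)$. Put $A=\{u\in Y:I[u]<c-\varepsilon\}$ and $B=Y^{c+\varepsilon}\cap\mathcal O$. Near the level $c$ the norm $\|I'\|$ is bounded below on $Y\setminus\mathcal O'$. So for small $\varepsilon$ a trajectory which starts in $Y^{c+\varepsilon}$ and does not reach $A$ by the time $\delta$ visits $\mathcal O'$, and hence lies in $\mathcal O$ for all $t\in[0,\delta]$. Thus $\eta_\delta(Y^{c+\varepsilon})\subset A\cup B$. The semiflow also shows that the inclusions $Y^{c_1}\subset A$ and $Y^{c+\varepsilon}\subset Y^{c_2}$ are homotopy equivalences.

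Suppose that $[\Phi]=0$. Then $\Psi=\eta_\delta\circ\Phi^\varepsilon$ represents zero in $H_{d+2}(A\cup B,A)\cong H_{d+2}(B,A\cap B)$. The compact set $P=\{\Psi\notin A\}$ does not meet $\Pi'\cup\partial\Pi$. In a neighbourhood of $P$ the homotopy $\eta_t\circ\Phi^\varepsilon$ stays in $\mathcal O$, so $\Theta\circ\Psi$ is homotopic to $(y/|y|)^N$ there.

Let $\theta$ generate $H^1(S^1)$. The cap product of the fundamental class in $H_{d+2}(\Pi,\Pi\setminus P)$ with $(y/|y|)^*\theta$ is, up to sign, the class of the hypersurface $\Pi''=\Pi'\times[0,R]$. By naturality,
$$0=[\Psi]\frown\Theta^*\theta=\pm N\,[\Psi|_{\Pi''}]\quad\mbox{in}\quad H_{d+1}(A\cup B,A).$$
Apply the boundary map of the triple $(A\cup B,A,Y^{c_0})$. Since $\partial\Pi''\setminus\Pi'\subset\partial\Pi$, we get $[\Psi|_{\Pi'}]=0$ in $H_d(A,Y^{c_0})\cong H_d(Y^{c_1},Y^{c_0})$, a contradiction.
\end{proof}

\section{Orbits and profiles. Local minimality of the ring}

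Let $k\geqslant5$. The group $\mathcal G_k$ is generated by the rotation through $\frac{2\pi}k$ about the $x_3$-axis and the reflection $x_2\mapsto-x_2$. We denote by $\Lk$ the space of $\mathcal G_k$-invariant functions in $D$. Orbits are of three kinds:
\begin{enumerate}
\item points of the axis, which are the globally minimal orbits;
\item $k$ points on the mirror planes, which are the locally minimal orbits;
\item $2k$ points in general position.
\end{enumerate}
Let $\xi_1,\dots,\xi_k$ be the orbit of $\xi_1=(1,0,0)$, and let $\B(s)=\bigcup_jB(\xi_j,s)$. These balls are disjoint for $s\leqslant\frac2k$. By $\T(\delta)$ we denote the $\delta$-neighbourhood of the circle $\{r=1,\ x_3=0\}$.

For $\zeta=\zeta_1+\ii\zeta_2$ in the hyperbolic half-plane $\{\zeta_2>0\}$ put $u_\zeta=u_{(0,0,\zeta_1),\zeta_2}$. The maps $u\mapsto u_\zeta$ preserve $\Lk$, $I$ and $G_j$. Two frames centered on the axis are orthogonal exactly when their hyperbolic distance tends to infinity.

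For $p\leqslant2$ we put $G=0$. For $p>2$ we put
$$G[u]=aG_1[u]+bG_2[u_-],$$
where $0<a\leqslant1\leqslant b$ will be chosen later. In this case critical points of $I+\Lambda G$, $\Lambda\in[0,1]$, satisfy
\begin{equation}\label{euler}
 -\Delta_pu=f:=|u|^{q-2}u-\frac\Lambda3\Big(a(q-1)\frac{|u|^{q-3}u}{r^\beta}-b(q-2)\frac{u_-^{q-3}}{r^{2\beta}}\Big).
\end{equation}
Since $fu\leqslant|u|^q$, each of the functions $u_\pm$ either vanishes or has $\|\nabla u_\pm\|_p\geqslant\|u_\pm\|_q\geqslant1$.

\begin{lemma}\label{PS}
Let $u_i\in\Lk$, $\limsup\|\nabla u_i\|_p^p<2k$, $\Lambda_i\to\Lambda$ in $[0,1]$, and $(I+\Lambda_iG)'[u_i]\to0$. Then a subsequence has finitely many profiles and differs from their rescaled sum by $o(1)$ in $D$. Each profile is of one of two types:

1) it is {\bf axial}: its frame is centered on the axis, it lies in $\Lk$ and is critical for $I+\Lambda G$;

2) it belongs to a {\bf ring}: $k$ rotated copies of $\pm U_{x_i,\mu_i}$ with $\mu_i/r(x_i)\to0$.

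\noindent There is at most one ring, and $\lim G[u_i]$ is the sum of $G$ over the axial profiles.
\end{lemma}

\begin{proof}
By averaging over $\mathcal G_k$, the derivatives tend to zero in the dual of $D$. Apply Proposition \ref{profiles}. If $r(x_i)/\mu_i$ is bounded, we move the center of the frame to the axis. Otherwise we can assume that $\mu_i/r(x_i)\to0$, and then the terms coming from $G$ vanish in this frame. In each frame the gradients converge almost everywhere by the usual truncation argument \cite{BM}. So each profile solves the limit equation. Its norm is at least $1$, and hence there are finitely many profiles.

By H\"older's inequality and the bound on $G_3$, the functionals $G_1$ and $G_2$ tend to zero on the remainder and on the non-axial profiles. Therefore $G[u_i]$ and $G'[u_i]u_i$ split over the axial profiles. Testing with $u_i$ now gives $\|\nabla u_i\|_p^p\to\sum\|\nabla W^j\|_p^p$. If $s_i$ is the rescaled sum of profiles, then $\|\nabla s_i\|_p^p$ and $\int|\nabla s_i|^{p-2}\nabla s_i\cdot\nabla u_i$ have the same limit. So $u_i-s_i\to0$ by uniform convexity.

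A non-axial frame has $k$ pairwise orthogonal rotated copies. Since the total energy is less than $2k$, there is only one such family, and its profile does not change sign.
\end{proof}

For a nonzero $v\in L_q$, $v\geqslant0$, define its {\bf center} $\cc[v]=\zeta$ by
$$
 \int\arctan\Big(\frac{x_3-\zeta_1}r\Big)v^q=\int\arctan\Big(\ln\frac r{\zeta_2}\Big)v^q=0 .
$$
The center is unique, continuous in $L_q$, and equivariant under dilations and translations along the axis. We fix the scale of $U$ by $\cc[U]=\ii$, so that $\cc[U_\zeta]=\zeta$.

Let $u\in\Lk$ change sign. Write $u=\bar u_\zeta$ with $\zeta=\cc[u_-]$, and put
\begin{gather*}
 \mathcal F[u]=\Big(\ln\frac{\|\nabla u_+\|_p^p}{\|u_+\|_q^q},\ \ln\frac{\|\nabla u_-\|_p^p}{\|u_-\|_q^q},\ \cc[u_+]-\cc[u_-]\Big)\in\R^4,\\
 \dd[u]=\|\bar u_+-U\|_q+\|\bar u_-\|_{L_q(\R^3\setminus\B(1/k))}.
\end{gather*}
The condition $\dd\leqslant\varkappa$ below plays the role of the mass constraint in \cite{Ko}.

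\begin{lemma}\label{local}
There are $\varkappa,\varepsilon_k>0$, depending on $k$, with the following property. If $\mathcal F[u]=0$ and $\dd[u]\leqslant\varkappa$, then $I[u]\geqslant k+1$. If in addition $I[u]\leqslant k+1+\varepsilon_k$, then $\dd[u]\leqslant\varkappa/2$.
\end{lemma}

\begin{proof}
Constants here depend on $k$ but not on $\varkappa$. We can assume that $u=\bar u$ and $I[u]\leqslant k+2$. Put $v=u_-$, and let $\omega$ be the measure of $\{v>0\}\cap\B(\frac2k)$. Since $\mathcal F[u]=0$, we have $I[u]=J[u_+]+J[v]$ and $\|u_\pm\|_q^q=J[u_\pm]\geqslant1$.

A multiple of a bubble which is close to $U$ in $L_q$ is bounded below on $\B(\frac2k)$, while $u_+$ vanishes on $\{v>0\}$. So for small $\varkappa$ we have $\omega\leqslant C\varkappa^q$, and Proposition \ref{stability} gives
\begin{equation}\label{plus}
 J[u_+]-1\geqslant c\,\omega^\nu .
\end{equation}

Put $\delta[v]=\|\nabla v\|_p^p-k^{p/3}\|v\|_q^p$. Fix an integer $L>3\nu$. Let $s_j=\frac1k(1+\frac jL)$ and $\gamma_j=\int_{\R^3\setminus\B(s_j)}|\nabla v|^p$. For $0\leqslant j<L$ take nonnegative invariant Lipschitz functions $\chi,\varphi$ with $\chi^p+\varphi^p=1$, $\chi=1$ on $\B(s_j)$ and $\chi=0$ outside $\B(s_{j+1})$. On the shells $\Sigma=\B(s_{j+1})\setminus\B(s_j)$ we have
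$$\|v\|_{L_p(\Sigma)}\leqslant\omega^{1/3}\|v\|_{L_q(\Sigma)}\leqslant C\omega^{1/3}\big(\gamma_j^{1/p}+\|v\|_{L_p(\Sigma)}\big).$$
The last term can be absorbed, and therefore
$$\|\nabla(\chi v)\|_p^p+\|\nabla(\varphi v)\|_p^p\leqslant\|\nabla v\|_p^p+C\omega^{1/3}\gamma_j.$$
Further, since $\|v\|_q\geqslant1$,
$$\|v\|_q^p-\|\chi v\|_q^p\leqslant\int(1-\chi^q)v^q\leqslant\frac qp\int\varphi^pv^q\leqslant\frac qp\,\varkappa^{q-p}\|\nabla(\varphi v)\|_p^p .$$
For small $\varkappa$ these estimates give
\begin{equation}\label{minus}
 \delta[v]\geqslant\delta[\chi v]+\tfrac12\|\nabla(\varphi v)\|_p^p-C\omega^{1/3}\gamma_j .
\end{equation}
The function $\chi v$ consists of $k$ congruent disjoint pieces, so $\delta[\chi v]\geqslant0$. Also $\|\nabla(\varphi v)\|_p^p\geqslant\gamma_{j+1}$. If $\delta[v]<0$, then $\gamma_{j+1}\leqslant C\omega^{1/3}\gamma_j$ for all $j$, and \eqref{minus} with $j=L-1$ yields $\delta[v]\geqslant-C\omega^{L/3}$. In any case $J[v]\geqslant k-C\omega^{L/3}$. Together with \eqref{plus}, this gives for small $\varkappa$
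$$I[u]\geqslant k+1+\tfrac12(J[u_+]-1).$$

It remains to show that $\dd[u]\to0$ if $I[u]\to k+1$. In this case $J[u_+]\to1$, $\omega\to0$ and $\delta[v]\to0$. By Proposition \ref{stability}, $u_+$ subconverges in $L_q$ to a bubble. This bubble is invariant and has center $\ii$, so it is $U$.

By \eqref{minus} with $j=0$, we have $\varphi v\to0$ in $D$, and $J\to1$ on each piece of $\chi v$. The measure of its support tends to zero. So by Proposition \ref{stability} the piece in $B(\xi_1,\frac2k)$ concentrates at one point. This point lies in the plane $x_2=0$ by symmetry, and $\cc[v]=\ii$ forces it to be $\xi_1$. Hence $\dd[u]\to0$.
\end{proof}

Put $Y=\Lk^{k+1+\varepsilon_k}$, $\mathcal N=Y\cap\{\dd<\varkappa\}$ and $Z=\mathcal N\cap\{\mathcal F=0\}$. By Lemma \ref{local}, $Z$ is closed and does not meet $\Lk^{k+1/2}$. Excision defines a homomorphism
\begin{equation}\label{deg}
 \deg:\ H_4\big(Y,\Lk^{k+1/2}\big)\to H_4(Y,Y\setminus Z)\cong H_4(\mathcal N,\mathcal N\setminus Z)\xrightarrow{\mathcal F_*}H_4(\R^4,\R^4\setminus0)=\mathbb Q .
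\end{equation}

\section{Test families}

For $|z|=1$ the points $\zeta(\rho,z)=\ii\cosh\rho+z\sinh\rho$ fill the hyperbolic circle of radius $\rho$ about $\ii$. For $y\in\mathbb C^l\setminus0$ we put $|y|=\max|y_j|$, $z_j=y_j/|y_j|$ and
$$w_{\rho,y}=\max_{j:\,y_j\ne0}\frac{|y_j|}{|y|}\,U_{\zeta(\rho,z_j)} .$$
We also need the quantities
$$K(\rho)=\int\sup_{\rho'\leqslant\rho,\,z}U^q_{\zeta(\rho',z)}<\infty,\qquad\kappa(\rho)=\sup_z\|U_{\zeta(\rho,z)}\|_{C^1(\T(1/2))}.$$
The function $\kappa$ is bounded and tends to zero as $\rho\to\infty$. For a Lipschitz function $0\leqslant\chi\leqslant1$ equal to $1$ outside $\T(\frac12)$, put $e(\chi,\rho)=\kappa(\rho)^p\int_{\{\chi\neq1\}}(1+|\nabla\chi|^p)$.

\begin{lemma}\label{maxlemma}
There are positive constants $e_0,t_0,c,C$, depending only on $p$, such that for $e(\chi,\rho)\leqslant e_0$
$$I[t\chi w_{\rho,y}]\leqslant\min\{l,K(\rho)\}+Ce(\chi,\rho)\quad(t\geqslant0),\qquad I[t\chi w_{\rho,y}]\leqslant l-ct^q\quad(t\geqslant t_0).$$
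\end{lemma}

\begin{proof}
If $-\Delta_pw_j\leqslant g_j$, $j=1,2$, then
$$-\Delta_p\max\{w_1,w_2\}\leqslant g_11_{\{w_1>w_2\}}+g_21_{\{w_1\leqslant w_2\}}.$$
To see this, test the two inequalities with $\theta\varphi$ and $(1-\theta)\varphi$, where $\varphi\geqslant0$ and $\theta=\min\{1,(w_1-w_2)_+/\epsilon\}$. Add them, drop the term with $\nabla\theta$, which is nonnegative by monotonicity, and let $\epsilon\to0$.

Write $w=tw_{\rho,y}=\max t_jU_j$. By induction there is a partition of $\R^3$ into sets $D_j$, with $w=t_jU_j$ on $D_j$, such that $\int|\nabla w|^p\leqslant\sum t_j^pm_j$, where $m_j=\int_{D_j}U_j^q$. Thus
$$I[w]\leqslant\sum_j\Big(\frac3pt_j^p-\frac3qt_j^q\Big)m_j\leqslant\sum_jm_j\leqslant\min\{l,K(\rho)\}.$$

Let, say, $t_1=t$ and $U_1=U_\zeta$. Every bubble centered on the axis is bounded by $Cr^{-\beta}$. Hence $U_j\leqslant C_1U_1$ for all $j$ on the set $S=\{r\geqslant\zeta_2,\ |x-(0,0,\zeta_1)|\leqslant2\zeta_2\}$. On $S\cap D_j$ we have $t_jU_j\geqslant tU_1$, so $U_j\geqslant U_1$ and $t_j\geqslant t/C_1$. Therefore the sum of $m_j$ over the indices with $t_j\geqslant t/C_1$ is at least $\int_SU_1^q$, which is a positive constant. This gives $I[w]\leqslant\min\{l,K(\rho)\}-2ct^q$ for $t\geqslant t_0$.

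Finally, $I[\chi w]\leqslant I[w]+Ce(\chi,\rho)(t^p+t^q)$, and both estimates follow.
\end{proof}

\begin{lemma}\label{ring}
Let $m\geqslant1$, $0<\delta\leqslant\frac14$ and $0<A_0\leqslant1$, and let $k$ be large. For any $\varepsilon>0$ and any small $\varrho>0$ there is a continuous path of nonnegative functions $h_s\in\Lk$, $s\in[0,1]$, vanishing outside $\T(\delta)$, such that $h_0$ vanishes outside $\B(\varrho)$ and
$$\|\nabla h_s\|_p^p,\ \|h_s\|_q^q\in[\tfrac k2,2k],\qquad J[h_s]\leqslant k+\varepsilon,\qquad J[h_1]\leqslant k-m .$$
If $p>2$, then also $G_1[h_s]\leqslant C(m,\delta,A_0)$ and $G_2[h_s]\leqslant CA_0$.
\end{lemma}

\begin{proof}
Put $H_{\mu,R}=(\max_jU_{\xi_j,\mu}-U_{0,\mu}|_{|x|=R})_+$. For fixed $k$, $J[H_{\mu,R}]\to k$ as $\mu\to0$, uniformly in $R\geqslant\varrho$. The path starts at $H_{\mu_0,\varrho}$ with $\mu_0$ sufficiently small.

1) Let $p\leqslant2$. First increase $R$ to $\delta$. The set of points for which $\xi_1$ is the nearest of the $\xi_j$ contains $B(\xi_1,\frac2k)$ and misses $B(\xi_2,\frac2k)$. For $k\mu\leqslant1$ the integrals over this set satisfy
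$$\int|\nabla H_{\mu,\delta}|^p\leqslant1-c(k\mu)^\alpha,\qquad\int H_{\mu,\delta}^q\geqslant1-C(k\mu)^{\alpha+p'}-C(\mu/\delta)^\alpha .$$
Hence there is $\theta_0>0$ such that $J[H_{\mu,\delta}]\leqslant k(1-c(k\mu)^\alpha)$ for $k\mu\leqslant\theta_0$ and large $k$. It remains to increase $\mu$ to $\theta_0/k$.

2) Let $p>2$. First increase $R$ to $\frac1k$. Fix an axially symmetric cut-off function $\varphi$ equal to $1$ on $\T(\frac\delta2)$ and to $0$ outside $\T(\delta)$. Put $h=A\varphi+H_{\mu,1/k}$ and $\sigma=k\mu^\beta$. If $\sigma\leqslant\sigma_1$ with $\sigma_1$ fixed, then $k\mu\to0$ as $k\to\infty$, and
$$\int|\nabla h|^p\leqslant k+C(\delta)A^p,\qquad\int h^q\geqslant k-Ck^{\frac{2-p}{p-1}}\sigma^{p'}+cA\sigma .$$
Take $A(\sigma)=\min\{A_0,c_1\sigma^{1/(p-1)}\}$ with small $c_1=c_1(\delta)$. Then $J[h]\leqslant k-c_2A(\sigma)\sigma$ for $\sigma\leqslant\sigma_1$ and large $k$, where $c_2$ depends only on $p$. Choose $\sigma_1$ with $c_2A(\sigma_1)\sigma_1\geqslant m$. At $\mu=\mu_0$ we increase $A$ from $0$ to $A(\sigma)$, and then we increase $\sigma$ to $\sigma_1$. Along the path $G_1\leqslant C(1+\sigma_1)$ and $G_2\leqslant C(A_0^{q-2}+\sigma_1^2/k)$.
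\end{proof}

Now we fix $\delta$, $\rho_0$, $m$ and an axially symmetric cut-off function $\chi''$ which vanishes on $\T(\delta)$, so that $e(\chi'',\rho)$ is less than a sufficiently small constant for all $\rho\geqslant\rho_0$.
\begin{itemize}
\item For $p\leqslant2$ the circle has zero $p$-capacity. So this can be done with $\rho_0=0$ and small $\delta$. We put $m=1$.
\item For $p>2$ we take $\delta=\frac14$, a large $\rho_0$, and an integer $m>K(\rho_0)+2$.
\end{itemize}
These choices do not depend on $k$.

Let $\chi'$ be an invariant cut-off function equal to $0$ on $\B(\varrho)$ and to $1$ outside $\B(2\varrho)$, with $|\nabla\chi'|\leqslant2/\varrho$. Then $e(\chi',\rho)\to0$ as $\varrho\to0$, uniformly in $\rho$. Let $\chi_s=\chi'$ for $s\leqslant1$ and $\chi_s=\chi'\chi''$ for $s\geqslant2$, with linear interpolation in between. For $1\leqslant l\leqslant m$ and $\rho\geqslant\rho_0$ define on
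$\Pi_l=[0,t_1]\times[0,\tau_1]\times\{y\in\mathbb C^l:|y|\leqslant3\}$
the map
$$\Phi_l(t,\tau,y)=t\,\chi_{|y|}\,w_{\rho\min\{|y|,1\},\,y}-\tau\,h_{(|y|-2)_+}.$$
At $y=0$ we put $w=U$; this makes $\Phi_l$ continuous. The numbers $t_1$ and $\tau_1$, independent of $k$, are so large that $I$ is negative on the first term for $t=t_1$ and on the second term for $\tau=\tau_1$.

The two terms have disjoint supports. So for small $\varrho$ and $\mu_0$ Lemmas \ref{maxlemma} and \ref{ring} give
\begin{equation}\label{family}
 I\circ\Phi_l\leqslant k+\min\{l,K(\rho)\}+\varepsilon\quad\mbox{on }\Pi_l,\qquad I\circ\Phi_l\leqslant k+\varepsilon\quad\mbox{on }\partial\Pi_l,
\end{equation}
with $\varepsilon=\frac14$. Moreover, for fixed $k$ the number $\varepsilon$ becomes arbitrarily small if we take $\rho$ large and then $\varrho$ and $\mu_0$ small. This change of parameters is a homotopy which keeps \eqref{family} with $\varepsilon=\frac14$. Note also that $\Phi_l=\Phi_{l-1}$ on $\{y_l=0\}$ for $l\geqslant2$.

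\begin{lemma}\label{degree}
If $\rho$ is large and $\varrho$, $\mu_0$ are small, then $I\circ\Phi_1\leqslant k+1+\frac{\varepsilon_k}2$ and $\deg[\Phi_1]=\pm1$.
\end{lemma}

\begin{proof}
Only the degree has to be computed. For fixed $y$, the first two components of $\mathcal F\circ\Phi_1$ are strictly monotone functions of $t$ and of $\tau$, and they vanish inside $(0,t_1)$ and $(0,\tau_1)$. The last component depends only on $y$.

For $|y|\geqslant1$ the center of the positive part is hyperbolically close to $\zeta(\rho,z_1)$, while $\cc[h_s]$ lies in a fixed compact set. So the last component does not vanish there if $\rho$ is large. For $|y|\leqslant1$ it converges uniformly, as $\varrho\to0$, to $\zeta(\rho|y|,z_1)-\ii$. This map is injective and vanishes at $y=0$. Hence the Brouwer degree of $\mathcal F\circ\Phi_1$ is $\pm1$. At all its zeros $y\to0$ and $t\to1$ as $\varrho\to0$, so $\dd<\varkappa$ there. Thus the Brouwer degree coincides with \eqref{deg}.
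\end{proof}

\section{Case $p\leqslant2$. Construction of solutions}

Take $\Phi_1$ from Lemma \ref{degree}. Consider continuous maps $g:\Pi_1\times[0,1]\to\Lk$ such that $g(\cdot,0)=\Phi_1$ and $I\circ g\leqslant k+\frac12$ on the rest of the boundary. Put $c_k=\inf_g\max I\circ g$.

By Lemma \ref{degree}, $c_k\geqslant k+1+\varepsilon_k$. On the other hand, we can decrease $\rho$ to $\rho_0=0$. After that $\Phi_1$ depends on $y$ only through $|y|$, and we replace $|y|$ by $\max\{|y|,s\}$, $0\leqslant s\leqslant3$. This homotopy shows that $c_k\leqslant k+\frac54$.

Since $c_k-k\in(1,2)$ is not a sum of energies of solutions, a PS sequence at the level $c_k$ contains no ring. It could still split into many axial profiles of small energy. We exclude this by the concavity of energy in each separate hump, as in \cite[Section 4]{Ko}. The general idea that a family of bounded dimension avoids points of high index is that of \cite{LS}. We deform humps by dilations, because $I$ is smooth along such variations even for $p<2$.

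\begin{lemma}\label{humps}
There is $M=M(p)$ such that for large $k$ some PS sequence at the level $c_k$ has an axial profile with energy greater than $k/M$.
\end{lemma}

\begin{proof}
Assume the contrary. Put $\ee=|\nabla u|^p+|u|^q$ and $\ee(B)=\int_B\ee$.

1) For $\delta_1>0$ let $\mathcal D$ be the open set of all $u\in\Lk$ with $\ee(\R^3)<3k$ which admit a finite system of disjoint measurable sets $B_j$ and $\mathcal G_k$-equivariant vector fields $X_j\in C^1_0$ such that $\|DX_j\|_\infty\leqslant C_k$ and
\begin{gather*}
 \sum_j\ee(B_j)>k,\qquad1<\ee(B_j)<\frac{3k}M,\\
 \Big|\int_{B_j}(|\nabla u|^p-|u|^q)\Big|+\int|DX_j-1_{B_j}{\rm Id}|\,\ee<\delta_1 .
\end{gather*}
We claim that, with a suitable $C_k$ independent of $\delta_1$, any sequence at distance $o(1)$ from a PS sequence at the level $c_k$ has a subsequence in $\mathcal D$.

Let $(x^j,\mu^j)$ be the frames given by Lemma \ref{PS}. There are at most $k+1$ of them, and all are axial. Write $h\prec j$ if $\mu^h/\mu^j\to0$ and $|x^h-x^j|/\mu^j$ is bounded. Take a large $R$ and a smooth function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define recursively
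$$X_j=\theta\Big(\frac{|x-x^j|}{R\mu^j}\Big)(x-x^j)-\sum_{h\prec j}X_h,\qquad B_j=B(x^j,R\mu^j)\setminus\bigcup_{h\prec j}B(x^h,R\mu^h).$$
In the $h$-th frame, both $DX_j$ and $1_{B_j}{\rm Id}$ converge to $\delta_{jh}{\rm Id}$ almost everywhere in $B(0,R)$. The profiles have small energy outside this ball, and the claim follows.

2) Let $X$ be a vector field with $\|DX\|_\infty\leqslant\frac12$. A change of variables and the Taylor formula give
$$I[u\circ({\rm id}+X)^{-1}]=I[u]+L_u(DX)+Q_u(DX)+O\big(\|DX\|_\infty^3\,\ee(\R^3)\big).$$
Here $L_u$ and $Q_u$ are integrals of a linear and a quadratic form in $DX(x)$ with coefficients $O(\ee)$. For a scalar function $\phi$,
$$Q_u(\phi\,{\rm Id})=\frac{3\beta}2\int\phi^2\big((2-p)|\nabla u|^p-2|u|^q\big).$$
In particular, $Q_u(1_{B_j}{\rm Id})=-\frac34\beta p\,\ee(B_j)+O(\delta_1)$.

Take at most $3^5$ pairs $(B_j,X_j)$, possibly from different systems for the same $u$, such that
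\begin{equation}\label{overlap}
 \ee(B_j\cap B_h)^2\leqslant\frac{3^7}M\,\ee(B_j)\ee(B_h),\qquad j\ne h .
\end{equation}
If $M=M(p)$ is large, the diagonal terms of $Q_u$ dominate. So there are $c_*>0$ and small $\delta_1,s_0>0$, depending on $k$, such that for $|s_j|\leqslant s_0$
\begin{equation}\label{concave}
 I\Big[u\circ\Big({\rm id}+\sum s_jX_j\Big)^{-1}\Big]\leqslant I[u]+\sum s_jL_u(DX_j)-c_*\sum s_j^2 .
\end{equation}

3) By step 1 and the quantitative deformation lemma \cite[Lemma 2.3]{Wi}, for every small $\varepsilon>0$ there is a competitor $g$ such that $I\circ g\leqslant c_k+\varepsilon$ and $g(S)\subset\mathcal D$, where $S=\{I\circ g\geqslant c_k-\frac\varepsilon2\}$. We take $\varepsilon<\frac14\min\{\varepsilon_k,c_*s_0^2\}$. Identify $\Pi_1\times[0,1]$ with a five-dimensional cube. The compact set $S$ lies in its interior.

Divide the cube by a fine grid, and consider the small cubes $E$ which meet $S$. If the grid is fine enough, the concentric cube $3E$ does not touch the boundary, and one system $(B_j,X_j)$ serves all points of $g(3E)$.

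We go through the cubes one by one and choose a pair $(B_E,X_E)$ from the system of $E$. Let $V$ be the union of the sets already chosen for cubes adjacent to $E$. At the center of $E$ we have $\ee(V)\leqslant3^6k/M$. Since $\sum\ee(B_j)>k$, we can choose $B_E$ with $\ee(B_E\cap V)\leqslant\frac{3^6}M\ee(B_E)$. For a fine grid, \eqref{overlap} then holds on $2E\cap2E'$ for all adjacent $E$ and $E'$.

Let $s_E$ be a continuous function of constant sign, supported inside $2E$, with $|s_E|\leqslant s_0$ and $|s_E|=s_0$ on $E$. Choose the sign so that $s_EL_g(DX_E)\leqslant0$ at the center of $E$. Put
$$\tilde g=g\circ\Big({\rm id}+\sum_Es_EX_E\Big)^{-1}.$$
This is again a competitor. By \eqref{concave} and the uniform continuity of $g$, for a fine grid $I\circ\tilde g\leqslant I\circ g+\frac\varepsilon4-c_*\sum s_E^2$. The right-hand side is less than $c_k$ both on $S$ and outside $S$. This contradicts the definition of $c_k$.
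\end{proof}

An axial profile is a solution in $\Lk$, and its energy does not exceed $c_k$. So we arrive at

\begin{thm}\label{small}
Let $n=3$ and $1<p\leqslant2$. For all large $k$ problem \eqref{main} has a solution $u\in\Lk$ with $k/M<I[u]\leqslant k+\frac54$.
\end{thm}

\section{Case $p>2$. The constraint is inactive}

In this section $2<p<3$, so that $q>6$ and $\beta<\frac12$. We put $M=5m$. Constants $C$ depend only on $p$; recall that $m$ does too. Constants $C_b$ may also depend on $b$, and constants $C_*$ on $a$, $b$ and the sequence considered.

\begin{lemma}\label{spread}
For every $E>0$ there are $\gamma>0$ and $k_0$ with the following property. Let $v$ be invariant under the rotation through $\frac{2\pi}k$, $k\geqslant k_0$. If $\|\nabla v\|_p^p\leqslant E$ and $\|v\|_q\geqslant\frac12$, then $G_1[v],G_2[v]\geqslant\gamma$.
\end{lemma}

\begin{proof}
Since $G_2^2\leqslant G_1G_3$, it suffices to consider $G_2$. Suppose that $k_i\to\infty$ and $G_2[v_i]\to0$. By Proposition \ref{profiles}, $v_i$ has a nonzero weak limit in some frame $(x_i,\mu_i)$. Since $G_2[v_i]\to0$, we have $\mu_i/r(x_i)\to0$. So for fixed $R$ the number of disjoint rotated copies of $B(x_i,R\mu_i)$ tends to infinity. This contradicts the boundedness of $\|v_i\|_q$.
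\end{proof}

\begin{lemma}\label{apriori}
Let $b\geqslant b_0(p)$. For a sequence $k\to\infty$, let $u=u_k\in\Lk$ solve \eqref{euler} with some $\Lambda=\Lambda_k\in[0,1]$. Assume that $G[u]\leqslant M$, $\|\nabla u\|_p^p\leqslant k+M$ and $\|\nabla u\|_p\to\infty$. Then
$$\|\nabla u\|_p^p\geqslant k-C-o(1),\qquad G[u]\leqslant C_b\,a+o(1).$$
\end{lemma}

\begin{proof}
Only the rotational symmetry will be used. We have $-\Delta_p|u|\leqslant|u|^{q-1}$. By local regularity \cite{Se,To}, $u$ is of class $C^1$ off the axis, and for each $k$ the function $r^\beta|u|$ tends to zero at the axis and at infinity.

1) {\it The ring.} Since $\|\nabla u\|_p^p\leqslant\int|u|^q\leqslant G_1[u]\max r^\beta|u|$, this maximum tends to infinity. Let it be attained at $x$, and put $\ell=|u(x)|^{-1/\beta}=o(r(x))$. In the frame $(x,\ell)$ the functions $u$ subconverge in $C^1_{loc}$ to a nonzero entire solution $W$ of the equation in \eqref{main}. Counting disjoint rotated copies of $B(x,\ell)$, we get
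$$M/a\geqslant G_1[u]\geqslant c\min\{k,r/\ell\}(\ell/r)^\beta,\qquad r=r(x).$$
As $\beta<1$, this implies $k\ell/r\to0$. So all $k$ copies of $B(x,R\ell)$ are disjoint for any fixed $R$, and $\|\nabla W\|_p^p\leqslant1$. Also $\int|u|^q\leqslant k+C$, whence $W\in D$. Thus $\pm W$ is a bubble. After a dilation, a translation and a rotation we can assume that $x=\xi_1$.

Put $d(x)=\min\{r(x),\min_j|x-\xi_j|\}$. We claim that
\begin{equation}\label{weak}
 d^\beta|u|\leqslant C_* .
\end{equation}
Otherwise the same argument applies at a maximum point $x'$ of $d^\beta|u|$, with a scale $\ell'=o(d(x'))$. We have $d(x')/\ell\to\infty$ if $x'$ approaches the ring, since then $\ell'\geqslant c\ell$ by the choice of $\xi_1$. So we find $k$ more bubbles, separated from the first ones. This contradicts $\|\nabla u\|_p^p\leqslant k+M$.

2) {\it Gradient estimate.} Let $x\in\T(\frac14)$ and $d=d(x)\geqslant\frac1k$. By symmetry and the bound on $G_1$,
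$$\int_{B(x,s)}|u|^{q-1}\leqslant C_*s,\qquad\frac1{4k}\leqslant s\leqslant\frac14.$$
By \eqref{weak}, $-\Delta_p|u|\leqslant C_*d^{-p}|u|^{p-1}$ in $B(x,\frac d2)$. The local estimate for subsolutions \cite{Se} now gives $|u|^{q-1}\leqslant C_*d^{-2}$ in $B(x,\frac d4)$.

In $\T(\frac12)$ we have $|f|\leqslant C_*(1+|u|^{q-1})$. Moreover, $\int_{B(0,R)}|f|\leqslant C_*R^\beta$ by H\"older's inequality, the bound on $G_1$ and the local integrability of $r^{-(3+\beta)/2}$. Hence the integral in Proposition \ref{riesz} is at most $C_*/d$, and
$$|\nabla u|\leqslant C_*d^{-\frac1{p-1}}\quad\mbox{in}\quad\T(\tfrac14)\setminus\B(\tfrac1k).$$
Since $\frac1{p-1}<1$, integration along vertical segments shows that $|u|\leqslant C_*$ in this set.

Let $\Sigma=\B(\frac2k)\setminus\B(\frac1k)$, and let $A$ be one of the values of $u$ on $\Sigma$. Take a smooth invariant cut-off function $\chi$ equal to $1$ on $\B(\frac1k)$ and to $0$ outside $\B(\frac2k)$, with $|\nabla\chi|\leqslant2k$. Put
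$$v=\chi(u-A),\qquad w=u-v,\qquad\sigma=\int\chi|u|^{q-1}.$$
On $\Sigma$ the gradients of $u$, $v$ and $w$ are at most $C_*k^{1/(p-1)}$. So their contributions to the energy are $O(k^{p'-2})=o(1)$. In particular,
\begin{equation}\label{split}
 \|\nabla u\|_p^p=\|\nabla v\|_p^p+\|\nabla w\|_p^p+o(1).
\end{equation}
Note that $a\sigma\leqslant M+o(1)$, and that $\int_{\B(2/k)}|u|^s=o(1)$ for $0\leqslant s<q-1$.

3) {\it The ring has one sign.} Let, say, $W<0$. Then $\|u_+\|_{L_q(B)}\to0$ for $B=B(\xi_1,\frac2k)$, because $\int|u|^q\leqslant k+C$. Test \eqref{euler} with $z=(u-\sup_\Sigma|u|)_+1_B$. We get $\|z\|_q^p\leqslant C\|z\|_q^q+C_*\int z$, whence $\|z\|_q^{p-1}\leqslant C_*k^{\beta-3}$ and $k\int z^{q-1}\to0$. Therefore
\begin{equation}\label{sign}
 \Big|\int\chi f\Big|=\sigma+o(1).
\end{equation}

4) {\it The value $A$.} Apply the Pohozaev identity, valid for $C^1$ solutions \cite{DMS}, with the field equal to $\chi(x)(x-\xi_j)$ in $B(\xi_j,\frac2k)$. Then test \eqref{euler} with $v$. We obtain, respectively,
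\begin{align*}
 \int\chi\big(|u|^q-|\nabla u|^p\big)&=\frac{\Lambda a\sigma}\beta+o(1),\\
 \int\chi\big(|u|^q-|\nabla u|^p\big)&=\frac{q-1}3\Lambda a\sigma+A\int\chi f+o(1).
\end{align*}
Together with \eqref{sign}, this gives
\begin{equation}\label{Asigma}
 |A|\sigma\leqslant Ca\sigma+o(1)\leqslant C+o(1).
\end{equation}
It follows that $\int|v|^q=\int\chi|u|^q+O(|A|\sigma)+o(1)$ and $\|\nabla v\|_p^p\leqslant\int|v|^q+C+o(1)$.

Put $t=\frac1k\int|v|^q$; by step 1, $t\to1$. The Sobolev inequality for one piece of $v$ gives $t^{p/q}\leqslant\frac1k\|\nabla v\|_p^p\leqslant t+\frac Ck$, so $t\geqslant1-\frac Ck$. Thus for large $k$ we have $\|\nabla v\|_p^p\geqslant k-C$. By \eqref{split} this proves the first assertion, and it also gives $\|\nabla w\|_p^p\leqslant C$.

5) {\it The value of $G$.} Test \eqref{euler} with a fixed cut-off function equal to $1$ on $\T(\frac18)$ and to $0$ outside $\T(\frac14)$. Since $u=w$ outside $\B(\frac2k)$, \eqref{sign} yields $\sigma\leqslant C_b+o(1)$. Hence
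$$G_1[u]\leqslant G_1[w]+\sigma+o(1)\leqslant C_b+o(1).$$
Next, $G_2[w_-]=G_2[u_-]+o(1)\leqslant M/b+o(1)$. If $b_0$ is large, Lemma \ref{spread} gives $\|w_-\|_q\leqslant\frac12$. Testing \eqref{euler} with $w_-$ and using \eqref{Asigma}, we get
$$\|\nabla w_-\|_p^p\leqslant\|w_-\|_q^q+|A|\sigma+o(1)\leqslant2^{p-q}\|\nabla w_-\|_p^p+C_b\,a+o(1).$$
By Proposition \ref{hardy}, $G_2[u_-]\leqslant C_b\,a+o(1)$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{inactive}
There are $b$, $a_0$ and $C_0$, depending only on $p$, such that the following holds for $a\leqslant a_0$ and $k\geqslant k_0(a)$. Let $u_i\in\Lk$ and $\Lambda_i\in[0,1]$ satisfy
$$k\leqslant I[u_i]\leqslant k+m+1,\qquad G[u_i]\leqslant3m,\qquad(I+\Lambda_iG)'[u_i]\to0 .$$
Then for the subsequence given by Lemma \ref{PS} we have $\lim G[u_i]<1$, and either

1) it contains a ring, and all its axial profiles are nonnegative, or

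2) it has an axial profile $W$ with $\|\nabla W\|_p^p\geqslant k-C_0$.
\end{lemma}

\begin{proof}
We have $\|\nabla u_i\|_p^p=I[u_i]+\frac{\Lambda_i}qG'[u_i]u_i+o(\|\nabla u_i\|_p)$. So the sum of $\|\nabla W\|_p^p$ over all profiles lies in $[k,k+M]$. Suppose that such a sequence is given for each of infinitely many $k$. It suffices to prove the conclusion for the large ones.

Consider those $k$ for which there is no ring. The largest of the norms $\|\nabla W\|_p$ must tend to infinity. Indeed, otherwise the number of profiles is unbounded and each has $G_1\geqslant\gamma$ by Lemma \ref{spread}, which contradicts $G\leqslant3m$. So Lemma \ref{apriori} applies to the largest profile, and we get 2).

With or without a ring, the remaining axial profiles satisfy $\sum\|\nabla W\|_p^p\leqslant C$. So $\sum G_1[W]\leqslant C$. Each of them has $G_2[W_-]\leqslant M/b$. If $b$ is large, Lemma \ref{spread} excludes $\|W_-\|_q\geqslant1$, and hence $W_-=0$. Thus $\lim G[u_i]\leqslant C_b\,a+o(1)$ as $k\to\infty$. It remains to take $a_0$ small.
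\end{proof}

\section{Case $p>2$. Construction of solutions}

Fix $b$ from Lemma \ref{inactive}. By Lemma \ref{ring}, $G_2[(\Phi_l)_-]\leqslant CA_0$ and $G_1[\Phi_l]\leqslant C(A_0)$, uniformly in $k$, $\rho$, $\varrho$ and $\mu_0$. We choose first $A_0$ and then $a\leqslant a_0$ so that $G\circ\Phi_l\leqslant m$ for all $l\leqslant m$. Finally, we fix a large $k$ and put
$$Y=\{u\in\Lk:\ I[u]+\max\{G[u],m\}\leqslant k+2m+1\}.$$
All test families lie in $Y$. Arguing by contradiction, we assume that
\begin{equation}\label{hyp}
 \mbox{problem \eqref{main} has no solution $u\in\Lk$ with } k-C_0\leqslant I[u]\leqslant k+m+1 .
\end{equation}
The next lemma confines the gradient flow to $Y$, in the spirit of \cite{BJ}.

\begin{lemma}\label{flow}
Under assumption \eqref{hyp}, $Y$ is admissible for the range of levels $[k+\frac12,k+m+\frac12]$. Every PS sequence in $Y$ in this range has a level $k+l$, $l\in\mathbb N$. Along a subsequence, it consists of a ring and $l$ positive bubbles centered on the axis.
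\end{lemma}

\begin{proof}
On $Y\cap\{I>k\}$ we have $G<3m$. So the statement about PS sequences follows from Lemma \ref{inactive} with $\Lambda_i=0$.

Let $\mathcal U=\{k<I<k+m+1,\ G<3m\}$. By \eqref{hyp} it contains no critical points of $I$. By Lemma \ref{inactive} there is $\gamma>0$ such that $\|(I+\Lambda G)'[u]\|\geqslant\gamma$ for all $\Lambda\in[0,1]$ and all $u\in\mathcal U$ with $G[u]\geqslant1$. At such a point the Hahn--Banach theorem gives a unit vector $V$ with $I'[u]V\geqslant\gamma$ and $(I+G)'[u]V\geqslant\gamma$. At the other points of $\mathcal U$ take a unit vector with $I'[u]V=\|I'[u]\|$.

A partition of unity produces a locally Lipschitz field $V$ on $\mathcal U$ with $\|V\|\leqslant1$ and $I'V\geqslant\frac12\min\{\gamma,\|I'\|\}$, such that $(I+G)'V\geqslant0$ where $G\geqslant2$. Multiply it by a cut-off function of $I$ which equals $1$ on the given range and is supported in $(k,k+m+1)$. Since $m>2$, the functional $I+\max\{G,m\}$ does not increase along the flow of $-V$. So $Y$ is invariant.
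\end{proof}

\begin{lemma}\label{induction}
Under assumption \eqref{hyp}, $[\Phi_l]\ne0$ in $H_{2l+2}(Y^{k+l+\frac12},Y^{k+l-\frac12})$ for $1\leqslant l\leqslant m$.
\end{lemma}

\begin{proof}
By Lemma \ref{flow}, the inclusion $Y^{k+1+\varepsilon_k}\subset Y^{k+3/2}$ is a homotopy equivalence (we can assume $\varepsilon_k<\frac12$). So the case $l=1$ follows from Lemma \ref{degree}.

Let $l\geqslant2$. We apply Lemma \ref{cap} with $\Pi'=\Pi_{l-1}$, $c_0=k+\frac12$, $c=k+l$, $c_1=c-\frac12$ and $c_2=c+\frac12$. Let $\mathcal O_\epsilon$ be the set of $u\in\Lk$ at $L_q$-distance less than $\epsilon$ from some function
$$\pm\sum_{j=1}^kU_{x_j,\mu}+\sum_{j=1}^lU_{\zeta^j}.$$
Here $x_j$ are the rotated copies of a point with $\mu<\epsilon\,r(x_1)$, and the hyperbolic distances between the $\zeta^j$ exceed $1/\epsilon$. Put $\mathcal O=\mathcal O_\epsilon$ and $\mathcal O'=\mathcal O_{\epsilon/2}$. By Lemma \ref{flow}, PS sequences at the level $c$ eventually lie in $\mathcal O'$.

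As $\epsilon\to0$, the first sum tends weakly to zero in every axial frame. Taking weak limits in the frames $\zeta^j$, we see that $u\in\mathcal O_\epsilon$ determines the unordered set $\{\zeta^j\}$ up to a hyperbolic error which tends to zero with $\epsilon$. Such an error changes the number
$$\prod_{j<h}\Big(\frac{\zeta^j-\zeta^h}{|\zeta^j-\zeta^h|}\Big)^2\in S^1$$
only slightly. So for small $\epsilon$ a partition of unity gives a continuous map $\Theta:\mathcal O\to S^1$ which is uniformly close to this product.

Suppose that $\Phi_l(t,\tau,y)\in\mathcal O_\epsilon$, and let $\epsilon\to0$, $\rho\to\infty$, $\varrho\to0$. The factor $\chi_{|y|}$ changes the positive part of $\Phi_l$ by $o(1)$ in $L_q$. So a maximum of $l$ multiples of bubbles converges to $U$ locally in measure in each of $l$ orthogonal frames $\zeta^j$. Each term of the maximum can survive in at most one frame. Hence exactly one term survives in each frame, and it converges to $U$.

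Thus, for small $\epsilon$, large $\rho$ and small $\varrho$, on $\Phi_l^{-1}(\mathcal O)$ all $y_j$ are nonzero and all $z_j$ are distinct. Moreover, up to a permutation the points $\zeta^j$ are close to $\zeta(\rho',z_j)$, where $\rho'=\rho\min\{|y|,1\}$. Since $\zeta(\rho',z_j)-\zeta(\rho',z_h)=(z_j-z_h)\sinh\rho'$, the map $\Theta\circ\Phi_l$ is homotopic to
$$\prod_{j<h}\Big(\frac{z_j-z_h}{|z_j-z_h|}\Big)^2=z_l^{\,l(l-1)}\,\Theta_0\Big(\frac{z_1}{z_l},\dots,\frac{z_{l-1}}{z_l}\Big).$$
The function $\Theta_0$ is defined on the set of $(l-1)$-tuples of distinct points of $S^1\setminus\{1\}$. This set is a disjoint union of open simplices, so $\Theta_0$ is null-homotopic. By \eqref{family}, all conditions of Lemma \ref{cap} hold with $N=l(l-1)$, and the statement follows by induction.
\end{proof}

Now take $l=m$ and $\rho=\rho_0$. By \eqref{family}, $I\circ\Phi_m\leqslant k+K(\rho_0)+\frac14<k+m-\frac12$. This contradicts Lemma \ref{induction}, so \eqref{hyp} is false. We have obtained

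\begin{thm}\label{large}
Let $n=3$ and $2<p<3$. There is $C=C(p)$ such that for all large $k$ problem \eqref{main} has a solution $u\in\Lk$ with $|I[u]-k|\leqslant C$.
\end{thm}

Equivalent solutions have equal energies, and solutions with energy greater than $1$ change sign. So Theorems \ref{small} and \ref{large} give our main result.

\begin{thm}\label{final}
Let $n=3$ and $1<p<3$. Then problem \eqref{main} has a sequence of sign-changing solutions $u_k\in\Lk$, $k\geqslant k_0(p)$, with $\int|\nabla u_k|^p\asymp k$. In particular, it has infinitely many nonequivalent solutions.
\end{thm}

\section{The Lane--Emden system}

In this section $q$, $U$ and $I$ have a new meaning. We can assume that $q:=q_2\leqslant6\leqslant q_1$; note that $q>3$. Let $s=\frac{q_1}{q_1-1}$, and let $\mathcal K=(-\Delta)^{-1}$ be the Newtonian potential. Critical points $f\in L_s$ of
$$I[f]=\frac32\Big(\frac1s\int|f|^s-\frac1q\int|\mathcal Kf|^q\Big)$$
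give solutions $u=\mathcal Kf\in L_{q_2}$, $v=|f|^{s-2}f\in L_{q_1}$ of \eqref{system}.

Up to translations and dilations there is exactly one positive critical point $F$. It is radial and extremal for the norm of $\mathcal K:L_s\to L_q$ \cite{Li,CLO,HV}. The asymptotics in \cite{HV} give $U:=\mathcal KF\asymp(1+|x|)^{-1}$ and $F\leqslant C(1+|x|)^{-5}$. We normalize the integrals so that $\int F^s=\int U^q=1$. Then $\|\mathcal Kf\|_q\leqslant\|f\|_s$, and $I[tF]\leqslant1$ for $t\geqslant0$, with equality only at $t=1$.

Let $\mathcal R$ be the rotation through $\pi$ about the $x_3$-axis, and let $X=\{f\in L_s:f\circ\mathcal R=-f\}$. The closed curve $\Gamma$ given by $\xi(z)=((2+{\rm Re}\,z)z,{\rm Im}\,z)\in\mathbb C\times\R$, $|z|=1$, goes once around the axis and does not meet $\mathcal R\Gamma$.

For $y=(t_1z_1,\dots,t_lz_l)\in\mathbb C^l$, $t_j\geqslant0$, let $F_j$ and $U_j$ be the copies of $F$ and $U$ with center $x_j=\xi(z_j)$ and scale $\lambda$. Put $w_j=t_jU_j$ and
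$$f_y=\Big(\sum_jt_j^sF_j^s\Big)^{1/s},\qquad\Phi_l(y)=f_y-f_y\circ\mathcal R .$$
By Minkowski's inequality, $(\sum w_j^s)^{1/s}\leqslant\mathcal Kf_y\leqslant\sum w_j$. So as $\lambda\to0$, uniformly for bounded $y$,
\begin{equation}\label{LEbound}
 I[\Phi_l(y)]\leqslant2\sum_jI[t_jF]-\frac3q\int\Big(\Big(\sum w_j^s\Big)^{q/s}-\sum w_j^q\Big)+o(1)\leqslant2l+o(1).
\end{equation}

\begin{lemma}\label{strict}
There is $l$ such that $I\circ\Phi_l<2l$ on any given bounded set, provided $\lambda$ is small enough.
\end{lemma}

\begin{proof}
Put $d=\min_{j\ne h}|x_j-x_h|$. By \eqref{LEbound} it suffices to consider configurations with $t_j\in[\frac12,2]$ and $d/\lambda\to\infty$. By the decay of $F$, $\|f_y-\sum t_jF_j\|_s\leqslant C_l(\lambda/d)^2$.

Let $T$ be a bounded neighbourhood of $\Gamma$ at a positive distance from $\mathcal RT$. Put $w=\sum w_j$, $\tilde w=w\circ\mathcal R$ and $H=|w-\tilde w|^q-\sum w_j^q$. Then
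\begin{equation}\label{LEgain}
 I[\Phi_l(y)]\leqslant2l+C_l\Big(\frac\lambda d\Big)^2-\frac3q\,\mathcal E,\qquad\mathcal E=\int_TH-\sum_j\int_{\R^3\setminus T}w_j^q .
\end{equation}
With $\nu=\lambda^{1-3/q}$ we have $w_j\asymp\nu/(\lambda+|x-x_j|)$, and $\tilde w\leqslant Cl\nu$ on $T$. We use two pointwise bounds:
\begin{equation}\label{two}
 H\geqslant-q\tilde w\sum w_j^{q-1},\qquad H\geqslant w^{q-1}\big(w-\max w_j-q\tilde w\big).
\end{equation}
The first follows from $|w-\tilde w|^q\geqslant\sum(w_j-\tilde w)_+^q$. The second follows from convexity and the inequality $\sum w_j^q\leqslant w^{q-1}\max w_j$.

Given $M$ and a small $\varrho$, call $j$ good if $\sum_h(|x_j-x_h|+\varrho)^{-1}\geqslant Ml$. Among any $N$ points of $\Gamma$ there are at least $c\tau N^2$ ordered pairs at distance at most $\tau\leqslant1$; to see this, divide $\Gamma$ into arcs and use the Cauchy inequality. So the sum of $(|x_j-x_h|+\varrho)^{-1}$ over all their pairs is at least $cN^2\ln\frac1\varrho$. Apply this to the indices which are not good. We find that at least half of the indices are good if $\varrho=\varrho(M)$ is small.

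Let $E\subset T$ be the union of the balls $B(x_j,\varrho)$ over good $j$. If $M$ is large, $l\geqslant2/\varrho$ and $\lambda\leqslant\varrho$, then $w-\max w_j-q\tilde w\geqslant cMl\nu$ on $E$. By \eqref{two}, $H\geqslant H_0$, where
$$H_0=cMl\nu\Big(\sum w_j^{q-1}+(l\nu)^{q-1}\Big)\ \mbox{ on }E,\qquad H_0=-Cl\nu\sum w_j^{q-1}\ \mbox{ on }T\setminus E .$$
Put $S=\int_{B(x_1,\varrho)}U_1^{q-1}$, so that $\nu S\geqslant c\lambda$. Then
$$\int_TH_0-\sum_j\int_{\R^3\setminus T}w_j^q\geqslant(cM-C)\,l^2\nu S+\big(c(\varrho)l^q-C(\varrho)l^2\big)\nu^q\geqslant c\lambda,$$
if we choose first $M$ and then $l$ large.

Finally, let $|x_1-x_2|=d$. On $B(x_1,\lambda)$ we have $w-\max w_j\geqslant c\nu/d$. So the integral of $H-H_0$ over this ball is at least $c\lambda/d-C_l\lambda$. Altogether, $\mathcal E\geqslant c\lambda+(c\lambda/d-C_l\lambda)_+\geqslant c_l\lambda/d$, and \eqref{LEgain} completes the proof.
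\end{proof}

\begin{thm}\label{LE}
For all $q_1,q_2>3$ with $\frac1{q_1}+\frac1{q_2}=\frac13$, system \eqref{system} has a solution $(u,v)\in L_{q_2}\times L_{q_1}$ in which both components change sign.
\end{thm}

\begin{proof}
If one component has constant sign, then so does the other. So assume that $I$ has no sign-changing critical points in $L_s$. Then it has no nonzero critical points in $X$, and $X$ is admissible for any range of positive levels.

The proof of Lemma \ref{PS} applies to PS sequences in $X$. Here the convergence almost everywhere in each frame follows from the local compactness of $\mathcal K$. All profiles are copies of $\pm F$, and $\mathcal R$ exchanges the positive and the negative ones. So the PS levels are the numbers $2l$.

The frame $(x_j,\mu_j)$ of a positive profile is orthogonal to its image under $\mathcal R$. This means that $r(x_j)/\mu_j\to\infty$, so the polar angle $\theta_j$ of $x_j$ is determined up to $o(1)$. As in Lemma \ref{induction}, we get $L_s$-neighbourhoods $\mathcal O'\subset\mathcal O$ of the well separated sums with $l$ positive profiles, and a continuous map $\Theta:\mathcal O\to S^1$ close to $\prod e^{\ii\theta_j}$. By the same count of frames, for small $\lambda$ all $t_j$ are nonzero and all $z_j$ are distinct on $\Phi_l^{-1}(\mathcal O)$, and $\Theta\circ\Phi_l$ is close to $\prod z_j$ there. Since $z_j/z_l\ne1$ for $j<l$, this product is homotopic to $z_l^{\,l}$.

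Let $l_0$ be given by Lemma \ref{strict}. By \eqref{LEbound} we can fix $R$ so that $I\circ\Phi_l\leqslant-1$ for $|y|=R$, $l\leqslant l_0$ and small $\lambda$. The class of the point $\Phi_0=0$ is nonzero in $H_0(X^{1/2},X^{-1})$, because $I\geqslant0$ in the unit ball and $I\geqslant1$ on its boundary.

Apply Lemma \ref{cap} successively to the polydiscs $\{|y|\leqslant R\}\subset\mathbb C^l$, with $c_0=-1$, $c_1=2l-\frac32$, $c=2l$ and $c_2=2l+\frac12$. We get $[\Phi_l]\ne0$ in $H_{2l}(X^{2l+1/2},X^{2l-3/2})$ for all $l\leqslant l_0$. But $\max I\circ\Phi_{l_0}<2l_0$, so the flow carries $\Phi_{l_0}$ into $X^{2l_0-3/2}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BT} M. Badiale, G. Tarantello, A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics, Arch. Ration. Mech. Anal. 163 (2002).
\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
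\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992).
\bibitem{By} J. Byeon, Existence of many nonequivalent nonradial positive solutions of semilinear elliptic equations on three-dimensional annuli, J. Differential Equations 136 (1997).
\bibitem{BJ} J. Byeon, L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007).
\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for a system of integral equations, Comm. Partial Differential Equations 30 (2005).
\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi, A. Pratelli, The sharp Sobolev inequality in quantitative form, J. Eur. Math. Soc. 11 (2009).
\bibitem{CL} M. Clapp, L. Lopez Rios, Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian, J. Differential Equations 265 (2018).
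\bibitem{CS} M. Clapp, A. Salda\~na, Entire nodal solutions to the critical Lane--Emden system, Comm. Partial Differential Equations 45 (2020).
\bibitem{CV} M. Clapp, V.A. Vicente-Ben\'itez, Entire solutions to a quasilinear purely critical competitive system, arXiv:2502.17765.
\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi, Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$, Adv. Math. 265 (2014).
\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, On the regularity of solutions in the Pucci--Serrin identity, Calc. Var. Partial Differential Equations 18 (2003).
\bibitem{dP} M. del Pino, M. Musso, F. Pacard, A. Pistoia, Large energy entire solutions for the Yamabe equation, J. Differential Equations 251 (2011).
\bibitem{Ding} W. Ding, On a conformally invariant elliptic equation on $\R^n$, Comm. Math. Phys. 107 (1986).
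\bibitem{GKPY} Y. Guo, S. Kim, A. Pistoia, S. Yan, Sign-changing solutions for critical Hamiltonian systems in $\R^N$, preprint (2025).
\bibitem{HV} J. Hulshof, R.C.A.M. van der Vorst, Asymptotic behaviour of ground states, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{Ja} S. Jaffard, Analysis of the lack of compactness in the critical Sobolev embeddings, J. Funct. Anal. 161 (1999).
\bibitem{Ko} S.B. Kolonitskii, Multiplicity of 1D-concentrating positive solutions to the Dirichlet problem for equation with $p$-Laplacian, arXiv:1206.0787.
\bibitem{KM} T. Kuusi, G. Mingione, Linear potentials in nonlinear potential theory, Arch. Ration. Mech. Anal. 207 (2013); Vectorial nonlinear potential theory, J. Eur. Math. Soc. 20 (2018).
\bibitem{LS} A.C. Lazer, S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, Nonlinear Anal. 12 (1988).
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985).
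\bibitem{Sc} B. Sciunzi, Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$, Adv. Math. 291 (2016).
\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964).
\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995).
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).
\bibitem{Ve} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, J. Differential Equations 260 (2016).
\bibitem{Wi} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.
\end{thebibliography}

\end{document}
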